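\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\centerline{\bf The Franel and Landau sums for Stern--Brocot sequences.}
\vskip+0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the remainder in Franel's sum for the $n$-th Stern--Brocot sequence equals $-\kappa n^{-2}+O(n^{-3})$ with an explicit $\kappa>0$. This answers a question of Moshchevitin. The remainder in Landau's sum has order $1/n$, and its leading coefficient is a weighted count of the rational fixed points of the Minkowski function.
\end{abstract}

{\bf 1.\,\,\, Stern--Brocot sequences.}\,\,\,
Start from $F_0=\{\frac01,\frac11\}$. To pass from $F_{n-1}$ to $F_n$, insert $\frac{p+p'}{q+q'}$ between every two neighbours $\frac pq,\frac{p'}{q'}$. We write
$$
F_n=\{0=\xi_{0,n}<\xi_{1,n}<\dots<\xi_{2^n,n}=1\},\qquad Q_n=F_n\setminus F_{n-1}.
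$$
The set $Q_n$, $n\ge1$, consists of the fractions in $(0,1)$ whose partial quotients add up to $n+1$.

The Minkowski function $?(x)$ is the increasing homeomorphism of $[0,1]$ with $?(\xi_{j,n})=j/2^n$. It satisfies (see \cite{SA})
\begin{equation}\label{fe}
?(1-x)=1-{?(x)},\qquad ?\left(\frac1{a+t}\right)=2^{1-a}-2^{-a}\,?(t),\qquad a\in\mathbb N,\ \ 0\le t\le1 .
\end{equation}
In particular $2^{-a}\le {?(t)}\le 2^{1-a}$ on $[\frac1{a+1},\frac1a]$, and so $?(t)\ll t^2$.

Franel \cite{FR} and Landau \cite{LA} restated the Riemann hypothesis in terms of the deviations of Farey fractions from equally spaced points. Franel used the sum of the squares of the deviations, and Landau the sum of their absolute values. We study the same two sums for $F_n$.

\medskip
{\bf 2.\,\,\, Notation and constants.}\,\,\,
Define the remainders $R_n$ and $L_n$ by
$$
\sum_{j=1}^{2^n}\left(\xi_{j,n}-\frac j{2^n}\right)^2=2^n\int_0^1(?(x)-x)^2\,dx+R_n,
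$$
$$
\sum_{j=1}^{2^n}\left|\xi_{j,n}-\frac j{2^n}\right|=2^n\int_0^1|?(x)-x|\,dx+L_n .
$$
More generally, for a continuous function $f$ put
$$
E_n(f)=\sum_{j=0}^{2^n}f(\xi_{j,n})-\frac{f(0)+f(1)}2-2^n\int_0^1f(x)\,d?(x).
$$
For every continuous $\varphi$ one has $\int_0^1\varphi(x-{?(x)})\,d(x-{?(x)})=0$. Hence
\begin{equation}\label{RL}
R_n=E_n\big((x-{?(x)})^2\big),\qquad L_n=E_n\big(|x-{?(x)}|\big).
\end{equation}

All fractions are reduced. For $0<p<q$ let $\bar p$ be defined by $p\bar p\equiv1\pmod q$, $0<\bar p<q$. Our two constants are
\begin{equation}\label{kappa}
\kappa=\frac{\zeta(3)}{\zeta(4)}+2\sum_{n=1}^\infty\ \sum_{p/q\in Q_n}\frac1{q^2}\left(\frac pq-{?\Big(\frac pq\Big)}\right)\left(\frac{\bar p}q-\frac12\right),
\end{equation}
\begin{equation}\label{lambda}
\lambda=1+\sum_{0<p/q<1,\ \ ?(p/q)=p/q}\frac1{q^2}.
\end{equation}
We shall see that the series over $n$ in (\ref{kappa}) converges absolutely and that $\lambda$ is finite. Since $?(1/2)=1/2$, we have $\lambda\ge5/4$.

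\medskip
{\bf 3.\,\,\, A question by N. Moshchevitin.}\,\,\,
The survey \cite[Section 6.3]{MO} records the following bound.

{\bf Theorem A.}\,\,\,{\it For every $n$ one has $|R_n|\le4$.}

It asks whether $R_n\to0$, and remarks that no analogue of Franel's formula seems to be known for $R_n$. We know of no later improvement of Theorem A.

Some neighbouring results show where the difficulty lies. The remainder $R_n$ is essentially the integral of a fixed function against a periodic function of $2^n?(x)$. There is no Riemann--Lebesgue lemma for such integrals: Golubeva \cite{GO} proved that $\int_0^1\cos(2\pi m\,?(x))\,dx$ does not tend to zero. Estimating term by term is also too crude, since by Kesseb\"ohmer and Stratmann \cite{KS} the sum $\sum_{p/q\in Q_n}q^{-2}$ has order $1/\log n$.

The closest asymptotic formula is due to Moshchevitin and Zhigljavsky \cite{MZ} and was refined by Dushistova \cite{DU}. For $\beta>1$ it reads
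$$
\sum_{j=1}^{2^n}(\xi_{j,n}-\xi_{j-1,n})^\beta\sim\frac{2\zeta(2\beta-1)}{\zeta(2\beta)}\,n^{-\beta}.
$$
There, as here, the main term comes from continued fractions with one large partial quotient. But that sum has positive terms, whereas $R_n$ is small only because of cancellation.

\medskip
{\bf 4.\,\,\, Main results.}

{\bf Theorem 1.}\,\,\,{\it

(i) With $\kappa$ from (\ref{kappa}) one has
$$
R_n=-\frac{\kappa}{n^2}+O\left(\frac1{n^3}\right).
$$

(ii) One has $\kappa\ge7/16$.}

{\bf Theorem 2.}\,\,\,{\it The constant $\lambda$ from (\ref{lambda}) is finite, and
$$
L_n=-\frac{\lambda}{n}+o\left(\frac1n\right).
$$}

Theorem 1 gives a positive answer to Moshchevitin's question, together with the exact rate.

{\bf Corollary 1.}\,\,\,{\it The remainder $R_n$ tends to zero, is negative for all large $n$, and has exact order $n^{-2}$.}

Theorem 2 gives a criterion of Franel--Landau type.

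{\bf Corollary 2.}\,\,\,{\it The relation $nL_n\to-5/4$ holds if and only if $0,\frac12,1$ are the only rational solutions of $?(x)=x$.}

{\bf Remark.}\,\,\, It is conjectured that $?(x)$ has exactly five fixed points, two of them irrational (see \cite{GS}). We do not decide this conjecture. Theorem 2 is unconditional, and its proof allows the set of fixed points to be infinite.

\medskip
{\bf 5.\,\,\, Results on general sums.}\,\,\,
Statement (i) of Theorem 1 is a special case of a formula of Euler--Maclaurin type.

{\bf Theorem 3.}\,\,\,{\it Let $\Phi(x,y)\in C^3([0,1]^2)$ and $f(x)=\Phi(x,?(x))$.

(i) One has
$$
E_n(f)=\frac{\Phi_x(1,1)-\Phi_x(0,0)}{2n}+O\left(\frac1{n^2}\right).
$$

(ii) If $\Phi_x(0,0)=\Phi_x(1,1)$, then $E_n(f)=-c(\Phi)n^{-2}+O(n^{-3})$, where
$$
c(\Phi)=\frac{\Phi_{xx}(0,0)+\Phi_{xx}(1,1)}4+\sum_{n=1}^\infty\ \sum_{p/q\in Q_n}\left(\frac{\Phi_{xx}}{2q^4}+\frac{\Phi_x}{q^2}\left(\frac{\bar p}q-\frac12\right)\right).
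$$
In the inner sum the derivatives are taken at $(p/q,?(p/q))$. The series over $n$ converges absolutely.}

For less regular functions the picture is as follows.

{\bf Theorem 4.}\,\,\,{\it

(i) If $f$ is absolutely continuous, then $E_n(f)\to0$.

(ii) For every positive sequence $\psi(n)\to0$ there is an absolutely continuous $f$ for which $E_n(f)/\psi(n)$ is unbounded.

(iii) There is a continuous increasing $f$ with $E_n(f)=1/6$ for all $n$.}

\medskip
{\bf 6.\,\,\, Lemma about the remainder.}\,\,\,
Put $\rho(t)=\{t\}-\frac12$. For $N\ge0$ and $h\in L^1[0,1]$ define
$$
\sigma_N(x)=\rho\big(2^{N-1}?(x)\big),\qquad J_N(h)=\int_0^1\sigma_N(x)h(x)\,dx .
$$

{\bf Lemma 1.}\,\,\,{\it If $f$ is continuous and of bounded variation, then
\begin{equation}\label{euler}
E_n(f)=\int_0^1\sigma_{n+1}(x)\,df(x).
\end{equation}
If $f$ is as in Theorem 3 and $h(x)=\Phi_x(x,?(x))$, then $E_n(f)=J_{n+1}(h)+O(2^{-n})$.}

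Proof. On $(\xi_{j,n},\xi_{j+1,n})$ we have $\sigma_{n+1}(x)=2^n?(x)-j-\frac12$. By partial integration, this interval contributes
$$
\frac{f(\xi_{j,n})+f(\xi_{j+1,n})}2-2^n\int_{\xi_{j,n}}^{\xi_{j+1,n}}f(x)\,d?(x)
$$
to the integral in (\ref{euler}). Summation over $j$ gives (\ref{euler}).

In the second statement $df=\Phi_x\,dx+\Phi_y\,d?$. Each of our intervals has $d?$-measure $2^{-n}$, and the $d?$-integral of $\sigma_{n+1}$ over it is zero. So $|\int\sigma_{n+1}\Phi_y\,d?|$ is at most $2^{-n}$ times the total variation of $\Phi_y(x,?(x))$, which is finite. Lemma 1 is proved.

\medskip
{\bf 7.\,\,\, Notation for continued fractions.}\,\,\,
Let $A=(a_1,\dots,a_k)$ be a sequence of natural numbers, and let $S(A)=a_1+\dots+a_k$. We denote by $p/q$ the fraction $[0;a_1,\dots,a_k]$ and by $p'/q'$ its preceding convergent. Thus $q$ and $q'$ are the continuants of $a_1,\dots,a_k$ and of $a_1,\dots,a_{k-1}$, and
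\begin{equation}\label{det}
pq'-p'q=(-1)^{k-1},\qquad 0\le q'\le q .
\end{equation}
The empty sequence is allowed. For it $k=S(A)=p=q'=0$ and $q=p'=1$. From now on, whenever $A$ is under consideration, $k,p,q,p',q'$ refer to $A$.

Put
$$
x_A(t)=\frac{p+p't}{q+q't},\qquad y_a(y)=2^{1-a}-2^{-a}y,\qquad y_A=y_{a_1}\circ\dots\circ y_{a_k}.
$$
Then $x_A'(t)=(-1)^k(q+q't)^{-2}$. By (\ref{fe}),
\begin{equation}\label{conj}
?(x_A(t))=y_A(?(t)),\qquad y_A(y)={?(p/q)}+(-1)^k2^{-S(A)}y .
\end{equation}
The number $2^{S(A)-1}?(p/q)$ is an integer, and $\rho$ is odd off the integers. So for irrational $t$ we have
\begin{equation}\label{shift}
\sigma_N(x_A(t))=(-1)^k\sigma_{N-S(A)}(t),\qquad N\ge S(A).
\end{equation}

The segment $I_A=x_A([0,1])$ has length $|I_A|=\frac1{q(q+q')}\ge\frac1{2q^2}$ and $d?$-measure $2^{-S(A)}$. Segments with the same value of $S(A)$ do not overlap. Hence
\begin{equation}\label{two}
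\sum_{S(A)=j}q^{-2}\le2 .
\end{equation}
The sequences $(A,a)=(a_1,\dots,a_k,a)$, $a\in\mathbb N$, are called the {\it children} of $A$.

\medskip
{\bf 8.\,\,\, Sums with continuants: cancellation.}\,\,\,
In this section $H(x,y)\in C^2([0,1]^2)$ and $h(x)=H(x,?(x))$. Implied constants in estimates involving $H$ are absolute multiples of its $C^2$-norm. For $j\ge0$ and $(t,y)\in[0,1]^2$ put
\begin{equation}\label{gj}
g_j(t,y)=(1+t)\sum_{S(A)=j}(-1)^k\,\frac{H(x_A(t),y_A(y))}{(q+q't)^2}.
\end{equation}
In particular $g_0=(1+t)H$.

{\bf Lemma 2.}\,\,\,{\it With $m=N+1-j$ one has
\begin{equation}\label{dec}
J_N(h)=-\frac12\sum_{j=0}^N\int_0^{1/m}\frac{g_j(t,?(t))}{1+t}\,\big(1-2^{m-1}?(t)\big)\,dt .
\end{equation}}

Proof. For an irrational $x$ let $A$ be the longest initial block of its partial quotients with $S(A)\le N$. Let $j=S(A)$. The next partial quotient is at least $m$. So the numbers leading to a given $A$ are exactly the numbers $x_A(t)$ with irrational $t\in(0,1/m)$. For these $t$ we have $2^{m-2}?(t)\le\frac12$, and (\ref{shift}) gives
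$$
\sigma_N(x_A(t))=(-1)^k\left(2^{m-2}?(t)-\tfrac12\right).
$$
It remains to substitute $x=x_A(t)$ and to sum over $A$. Lemma 2 is proved.

We shall use the weights
$$
w_a(t)=\frac{1+t}{(a+t)(a+1+t)},\qquad \sum_{a\ge b}w_a(t)=\frac{1+t}{b+t}.
$$
Their total sum is $1$. On $[0,1]$ each of $w_a,w_a',w_a''$ is $O(a^{-2})$.

{\bf Lemma 3.}\,\,\,{\it

1. For $j\ge1$ one has
\begin{equation}\label{rec}
g_j(t,y)=-\sum_{a=1}^jw_a(t)\,g_{j-a}\left(\frac1{a+t},\,y_a(y)\right).
\end{equation}

2. One has $g_0(0,0)=H(0,0)$, $g_1(0,0)=-H(1,1)$, and $g_j(0,0)=0$ for $j\ge2$.

3. One has $\partial_yg_j\ll2^{-j}$.}

Proof. To get (\ref{rec}), sort the sequences in (\ref{gj}) by their last element $a$. Then use $x_{(B,a)}(t)=x_B(1/(a+t))$, $y_{(B,a)}=y_B\circ y_a$ and the chain rule.

The values $g_0(0,0)$ and $g_1(0,0)$ are read off from (\ref{gj}). For $j\ge2$ the sequences with sum $j$ split into pairs
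\begin{equation}\label{pair}
(a_1,\dots,a_{k-1},a_k),\qquad(a_1,\dots,a_{k-1},a_k-1,1),\qquad a_k\ge2 .
\end{equation}
Moving one unit in this way preserves the fraction $p/q$ and changes the parity of the length. So at $t=y=0$ the two terms of each pair cancel.

Statement 3 follows from (\ref{conj}) and (\ref{two}). Lemma 3 is proved.

Formula (\ref{rec}) is an operator renewal equation of the kind studied by Sarig \cite{SR}, with a minus sign. Estimating derivatives of such sums is the usual approach to the Gauss--Kuzmin theorem (see \cite{WI,IK}). In our case statement 2 of Lemma 3 makes it possible to estimate each term of (\ref{rec}) separately. Put
$$
\theta_1=\frac34,\qquad\theta_a=\frac1{a^3}\quad(a\ge2),\qquad\theta=\sum_{a\ge1}\theta_a=\zeta(3)-\frac14<1 .
$$

{\bf Lemma 4.}\,\,\,{\it For $a\ge1$ and $0\le t\le1$ one has
$$
\frac{|w_a'(t)|}{a+t}+\frac{w_a(t)}{(a+t)^2}\le\theta_a .
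$$}

Proof. As $w_1=1/(2+t)$, for $a=1$ the left side is at most $\frac14+\frac12$. Let $a\ge2$ and $b=a+t$. The logarithmic derivative
$$
\frac{w_a'}{w_a}=\frac1{1+t}-\frac1b-\frac1{b+1}
$$
does not exceed $\frac1{1+t}$ in absolute value. So $|w_a'|\le\frac1{b(b+1)}$, and the left side is at most
$$
\frac{b+1+t}{b^3(b+1)}\le\frac1{b^3}\left(1+\frac ta\right)=\frac1{ab^2}\le\frac1{a^3}.
$$
Lemma 4 is proved.

{\bf Lemma 5.}\,\,\,{\it Let $r\in\{2,3\}$. Suppose that nonnegative numbers $z_j$ satisfy
$$
z_j\le\sum_{a=1}^j\theta_az_{j-a}+K(j+1)^{-r},\qquad j\ge0 .
$$
Then $z_j\ll K(j+1)^{-r}$ with an absolute constant.}

Proof. Summing over $j\le N$ and letting $N\to\infty$, we get $\sum z_j\le2K/(1-\theta)$. Fix $\delta\in(0,1)$ with $\theta(1-\delta)^{-3}<1$. Let $M=\max_{j\le N}(j+1)^rz_j$, and take $j\le N$. The terms with $a\le\delta(j+1)$ contribute at most $\theta(1-\delta)^{-3}M(j+1)^{-r}$. The other terms contribute at most $\delta^{-3}(j+1)^{-3}\sum z_i$. Hence $M\le\theta(1-\delta)^{-3}M+O(K)$, and $M\ll K$ uniformly in $N$. Lemma 5 is proved.

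{\bf Lemma 6.}\,\,\,{\it Put $r=3$ if $H(0,0)=H(1,1)=0$, and $r=2$ otherwise. Then on $[0,1]^2$ one has
$$
|g_j|+|\partial_tg_j|+|\partial_t^2g_j|\ll(j+1)^{-r}.
$$}

Proof. Let $\Lambda_j=\max|\partial_tg_j|$ and $\Lambda_j^*=\max|\partial_t^2g_j|$. We have $0\le y_a(y)\le2^{1-a}$. So statement 3 of Lemma 3 gives
\begin{equation}\label{val}
\left|g_{j-a}\left(\frac1{a+t},y_a(y)\right)\right|\le|g_{j-a}(0,0)|+\frac{\Lambda_{j-a}}{a+t}+O(2^{-j}).
\end{equation}
The first term on the right vanishes unless $a\ge j-1$, and it always vanishes if $r=3$. Differentiating (\ref{rec}), we get
$$
\partial_tg_j=-\sum_{a=1}^j\left(w_a'\,g_{j-a}-\frac{w_a}{(a+t)^2}\,\partial_tg_{j-a}\right),
$$
where $g_{j-a}$ and its derivative are taken at $(1/(a+t),y_a(y))$. By (\ref{val}) and Lemma 4,
$$
\Lambda_j\le\sum_{a=1}^j\theta_a\Lambda_{j-a}+O\big((j+1)^{-r}\big).
$$
Lemma 5 now gives $\Lambda_j\ll(j+1)^{-r}$. Together with Lemma 3 this also bounds $g_j$.

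The second derivative of the $a$-th term of the sum in (\ref{rec}) is
$$
w_a''\,g_{j-a}+\left(\frac{2w_a}{(a+t)^3}-\frac{2w_a'}{(a+t)^2}\right)\partial_tg_{j-a}+\frac{w_a}{(a+t)^4}\,\partial_t^2g_{j-a}.
$$
The last coefficient is at most $\theta_a$. Using (\ref{val}) again, we obtain
$$
\Lambda_j^*\le\sum_{a=1}^j\theta_a\Lambda^*_{j-a}+O\left(\sum_{a=1}^j\frac{\Lambda_{j-a}}{a^3}+(j+1)^{-r}\right).
$$
The error term is $O((j+1)^{-r})$, as one sees by splitting the sum at $a=j/2$. A second application of Lemma 5 completes the proof of Lemma 6.

{\bf Lemma 7.}\,\,\,{\it Let $N\ge1$.

1. One has $J_N(h)=\dfrac{H(1,1)-H(0,0)}{2N}+O(N^{-2})$.

2. Let $H(0,0)=H(1,1)=0$. Put $\gamma_j=\partial_tg_j(0,0)$ and $\gamma(H)=\sum_{j\ge0}\gamma_j$. Then this series converges absolutely, and
$$
J_N(h)=-\frac{\gamma(H)}{4N^2}+O(N^{-3}).
$$}

Proof. We use (\ref{dec}). The factor $1-2^{m-1}?(t)$ lies in $[0,1]$, and
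\begin{equation}\label{small}
\int_0^{1/m}2^{m-1}?(t)\,dt\le\sum_{a\ge m}\frac{2^{m-a}}{a(a+1)}\le\frac2{m^2}.
\end{equation}
By Lemmas 3 and 6 and the bound $?(t)\ll t^2$,
$$
\frac{g_j(t,?(t))}{1+t}=g_j(0,0)+O\big((j+1)^{-2}t\big).
$$
So the $j$-th integral in (\ref{dec}) equals $g_j(0,0)/m+O((j+1)^{-2}m^{-2})$. As $j+m=N+1$, the errors add up to $O(N^{-2})$. The main terms add up to $H(0,0)/(N+1)-H(1,1)/N$. This proves statement 1.

Under the conditions of statement 2 we have $\gamma_j\ll(j+1)^{-3}$, and Taylor's formula gives
$$
\frac{g_j(t,?(t))}{1+t}=\gamma_jt+O\big((j+1)^{-3}t^2\big).
$$
By (\ref{small}) the $j$-th integral equals $\gamma_j/(2m^2)+O((j+1)^{-3}m^{-3})$. The errors add up to $O(N^{-3})$, and so do the main terms with $j>N/2$. For $j\le N/2$ we have $m^{-2}=N^{-2}+O((j+1)N^{-3})$. It remains to note that $\sum(j+1)|\gamma_j|\ll1$ and $\sum_{j>N/2}|\gamma_j|\ll N^{-2}$. Lemma 7 is proved.

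\medskip
{\bf 9.\,\,\, Sums with continuants: positivity.}\,\,\,
For a bounded function $\varphi$ on $[0,1]$ put $\osc\varphi=\sup\varphi-\inf\varphi$ and
$$
U\varphi(t)=\sum_{a\ge1}w_a(t)\,\varphi\left(\frac1{a+t}\right).
$$
Clearly $\osc U\varphi\le\osc\varphi$. The next lemma is known \cite[Section 2.1]{IK}. We include its short proof.

{\bf Lemma 8.}\,\,\,{\it If $\varphi$ is monotone, then $U\varphi$ is monotone in the opposite direction, and $\osc U\varphi\le\frac12\osc\varphi$.}

Proof. We may assume that $\varphi$ is nondecreasing. Then $\varphi(1/(a+t))$ is nonincreasing in both $a$ and $t$, while the tails $\sum_{a\ge b}w_a(t)$ are nondecreasing in $t$. By partial summation $U\varphi$ is nonincreasing. Finally,
$$
U\varphi(0)-U\varphi(1)=\frac{\varphi(1)}2-\sum_{a\ge2}\frac{\varphi(1/a)}{a(a+1)}\le\frac{\varphi(1)-\varphi(0)}2 .
$$
Lemma 8 is proved.

{\bf Lemma 9.}\,\,\,{\it For $H(x,y)=x-y$ one has $\gamma(H)\ge7/8$.}

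Proof. First we check that
\begin{equation}\label{quarter}
|t-{?(t)}|\le\tfrac14 .
\end{equation}
If $t$ lies in $[0,\frac14]$, $[\frac14,\frac13]$ or $[\frac13,\frac12]$, then both $t$ and $?(t)$ lie in $[0,\frac14]$, $[\frac18,\frac13]$ or $[\frac14,\frac12]$ respectively. For $t\ge\frac12$ we use symmetry.

Put
$$
G(t)=\sum_{j\ge0}g_j(t,?(t)),\qquad D(t)=\sum_{j\ge0}(\partial_tg_j)(t,?(t)),\qquad g(t)=(1+t)(t-{?(t)}).
$$
Then $\gamma(H)=D(0)$. By Lemmas 3 and 6 the function $D$ is bounded, and $\sum g_j$ is Lipschitz on the square. So $G$ has bounded variation. We sum (\ref{rec}) and its derivative in $t$ over $j$, and then put $y={?(t)}$. This gives
\begin{equation}\label{GD}
G+UG=g,\qquad D(t)=Z(t)+\sum_{a\ge1}\frac{w_a(t)}{(a+t)^2}\,D\left(\frac1{a+t}\right),
\end{equation}
where
$$
Z(t)=1+2t-{?(t)}-\sum_{a\ge1}w_a'(t)\,G\left(\frac1{a+t}\right).
$$

Let us bound $\osc G$. By (\ref{GD}) we have $G=\sum_{i<l}(-1)^iU^ig+(-1)^lU^lG$. Since $G$ is a difference of monotone functions, $\osc U^lG\to0$ by Lemma 8. The function $g$ is the difference of $t(1+t)$ and $(1+t)\,?(t)$, and both increase from $0$ to $2$. So $U^ig$ is a difference of two functions which are monotone in the same direction and have oscillation at most $2^{1-i}$. Hence $\osc U^ig\le2^{1-i}$. Also $\osc g\le1$ by (\ref{quarter}). Therefore
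$$
\osc G\le1+\sum_{i\ge1}2^{1-i}=3 .
$$

Next, $\sum_aw_a'(t)=0$, and $w_a'(t)/w_a(t)$ increases with $a$. So the positive terms of this sum form a tail $a\ge b$. Their total is
$$
\frac d{dt}\,\frac{1+t}{b+t}=\frac{b-1}{(b+t)^2}\le\frac14 .
$$
It follows that the sum in the definition of $Z$ is at most $\frac14\osc G\le\frac34$. By (\ref{quarter}) we get $Z\ge0$ everywhere. Moreover $Z(0)\ge\frac14$ and $Z(1)\ge\frac54$.

The coefficients $w_a(t)/(a+t)^2$ in (\ref{GD}) are positive, and their sum is at most $\theta<1$. If $\inf D$ were negative, we would get $\inf D\ge\theta\inf D$, which is impossible. So $D\ge0$. Now (\ref{GD}) gives
$$
D(1)\ge\frac54,\qquad D(0)\ge\frac14+\frac12D(1)\ge\frac78 .
$$
Lemma 9 is proved.

\medskip
{\bf 10.\,\,\, Estimates near the fixed points.}\,\,\,
We call a sequence $A$ {\it marked} if the closed segment $I_A$ contains a fixed point of $?(x)$. The empty sequence is marked, and so is every initial block of a marked sequence. The next lemma rests on comparing $2^{S(A)}$ with $q^2$, as in the study of $?'(x)$ in \cite{SA,DKM}.

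{\bf Lemma 10.}\,\,\,{\it Every sequence has at most $14$ marked children.}

Proof. Let $x_A(t)$ and $x_A(s)$ be distinct fixed points. By (\ref{conj}) and (\ref{det}),
$$
\frac{?(t)-{?(s)}}{t-s}=\frac{2^{S(A)}}{(q+q't)(q+q's)} .
$$
So for a given $A$ any two slopes of this kind differ by a factor at most $4$.

Suppose that $(A,a)$, $(A,b)$, $(A,c)$ are marked, where $d=b-a\ge12$ and $c\ge b+2$. For each $i\in\{a,b,c\}$ choose $t_i\in[\frac1{i+1},\frac1i]$ such that $x_A(t_i)$ is a fixed point. Then
$$
\frac{?(t_a)-{?(t_b)}}{t_a-t_b}\ge\frac{2^{-a-1}a(b+1)}{d+1},\qquad
\frac{?(t_b)-{?(t_c)}}{t_b-t_c}\le2^{1-b}(b+1)(b+2).
$$
As $(b+2)/a\le d+3$, the ratio of these two slopes is at least
$$
\frac{2^{d-2}}{(d+1)(d+3)}\ge\frac{1024}{195}>4 .
$$
This is a contradiction. So if $a$ is the least number for which $(A,a)$ is marked, then at most two marked children have last element $\ge a+12$. Lemma 10 is proved.

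{\bf Lemma 11.}\,\,\,{\it The set of fixed points is null both for $dx$ and for $d?$. Moreover
$$
\sum_{A\ \mathrm{marked}}\frac{S(A)+1}{q^2}<\infty,\qquad\sum_{A\ \mathrm{marked}}\frac{(S(A)+1)^2}{2^{S(A)}}<\infty .
$$}

Proof. The ratio $|I_{(A,a)}|/|I_A|$ lies between $\frac1{4a(a+1)}$ and $\frac4{a^2}$. The corresponding ratio of $d?$-measures is $2^{-a}$. By Lemma 10 every $A$ has an unmarked child with $a\le15$. Put $\eta=1-2^{-15}$. Then, for either measure, the marked children occupy at most the proportion $\eta$ of $I_A$. So the segments of the marked sequences of length $k$ have total measure at most $\eta^k$. They cover all irrational fixed points, which proves the first claim.

Let $V_k=\sum S(A)|I_A|$, the sum being over the marked sequences of length $k$. By Lemma 10,
$$
V_{k+1}\le\eta V_k+14\cdot4\,\eta^k .
$$
Hence $V_k\ll k\eta^k$. As $q^{-2}\le2|I_A|$, the first series converges.

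With respect to $d?$ the partial quotients are independent and take the value $a$ with probability $2^{-a}$. So $1+a_1+\dots+a_k$ has fourth moment $O((k+1)^4)$. By the Cauchy--Schwarz inequality, the sequences of length $k$ contribute $O((k+1)^2\eta^{k/2})$ to the second series. Lemma 11 is proved.

Let $\chi_A$ be the indicator function of $I_A$. For a step function $\varphi$ on $[0,1]$, extended by zero outside $[0,1]$, put
$$
\ell(\varphi)=\sum_{u/v\in[0,1]}\frac{\varphi(u/v-0)-\varphi(u/v+0)}{2v^2},
$$
where $u/v$ runs over reduced fractions.

{\bf Lemma 12.}\,\,\,{\it For every $A$ one has $NJ_N(\chi_A)\to\ell(\chi_A)$ as $N\to\infty$. Moreover, uniformly in $A$ and $N$,
\begin{equation}\label{dom}
N\sum_{a\ge1}|J_N(\chi_{(A,a)})|\ll\frac{S(A)+1}{q^2}.
\end{equation}}

Proof. By (\ref{shift}), for $N\ge S(A)$ we have
$$
J_N(\chi_A)=(-1)^kJ_{N-S(A)}\big((q+q't)^{-2}\big).
$$
We apply statement 1 of Lemma 7 to $H(x,y)=(q+q'x)^{-2}$, whose $C^2$-norm is $O(q^{-2})$. It gives
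$$
NJ_N(\chi_A)\to\frac{(-1)^k}2\left(\frac1{(q+q')^2}-\frac1{q^2}\right).
$$
The endpoints $x_A(0)$ and $x_A(1)$ of $I_A$ have denominators $q$ and $q+q'$, and $x_A$ increases exactly when $k$ is even. So this limit is $\ell(\chi_A)$.

The same lemma, or the trivial bound when $N\le S(A)$, shows that
$$
J_N(\chi_A)\ll\frac1{q^2\max(1,N-S(A))}.
$$
We use this for the children $(A,a)$, whose continuants are at least $aq$. With $M=N-S(A)$ we obtain
$$
\sum_{a\ge1}|J_N(\chi_{(A,a)})|\ll\frac1{q^2}\sum_{a\ge1}\frac1{a^2\max(1,M-a)}\ll\frac1{q^2\max(1,M)} .
$$
Since $N\le(S(A)+1)\max(1,M)$, the bound (\ref{dom}) follows. Lemma 12 is proved.

\medskip
{\bf 11.\,\,\, Proofs of theorems.}

{\bf 11.1.\,\,\, Proof of Theorem 3.}\,\,\,
Statement (i) follows from Lemma 1 and statement 1 of Lemma 7, with $H=\Phi_x$ and $N=n+1$.

We turn to (ii). The symmetry $x\mapsto1-x$ gives
$$
E_n(x)=0,\qquad\sum_{p/q\in Q_n}\frac1{q^2}\left(\frac{\bar p}q-\frac12\right)=0 .
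$$
So subtracting a multiple of $x$ from $\Phi$ changes neither $E_n(f)$ nor the terms of the series over $n$. We may therefore assume that $H=\Phi_x$ vanishes at $(0,0)$ and at $(1,1)$. By Lemmas 1 and 7,
$$
E_n(f)=-\frac{\gamma(H)}{4n^2}+O(n^{-3}).
$$

It remains to compute $\gamma(H)$. We differentiate (\ref{gj}) and use $g_j(0,0)=0$. This gives
$$
\gamma_j=\sum_{S(A)=j}\left(\frac{H_x}{q^4}-\frac{2(-1)^kq'H}{q^3}\right),
$$
where $H$ and $H_x$ are taken at $(p/q,?(p/q))$. Thus $\gamma_0=H_x(0,0)$ and $\gamma_1=H_x(1,1)$.

For $j\ge2$ each fraction from $Q_{j-1}$ occurs twice, according to (\ref{pair}). By (\ref{det}), its expansion of odd length has $q'=\bar p$, and its expansion of even length has $q'=q-\bar p$. Hence
$$
\gamma_j=\sum_{p/q\in Q_{j-1}}\left(\frac{2H_x}{q^4}+\frac{4H}{q^2}\left(\frac{\bar p}q-\frac12\right)\right).
$$
So $\gamma(H)/4=c(\Phi)$, and the series converges absolutely by Lemma 7. Theorem 3 is proved.

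{\bf 11.2.\,\,\, Proof of Theorem 1.}\,\,\,
Take $\Phi=(x-y)^2$ in Theorem 3. Here $\Phi_x=2(x-y)$ vanishes at $(0,0)$ and at $(1,1)$, and $\Phi_{xx}=2$. The terms of $c(\Phi)$ which contain $\Phi_{xx}$ add up to
$$
1+\sum_{0<p/q<1}\frac1{q^4}=\frac{\zeta(3)}{\zeta(4)}.
$$
Hence $c(\Phi)=\kappa$, and the series over $n$ in (\ref{kappa}) converges absolutely. Statement (i) now follows from (\ref{RL}). By Lemma 9,
$$
\kappa=\frac{\gamma(\Phi_x)}4=\frac{\gamma(x-y)}2\ge\frac7{16}.
$$
Theorem 1 is proved.

{\bf 11.3.\,\,\, Proof of Theorem 2.}\,\,\,
Put $f(x)=|x-{?(x)}|$ and $h(x)={\rm sign}\,(x-{?(x)})$. Off the closed set of fixed points we have $df=h\,dx-h\,d?$. As $|df|\le dx+d?$, this set carries no mass by Lemma 11. So (\ref{RL}) and (\ref{euler}) give
\begin{equation}\label{Ln}
L_n=J_{n+1}(h)-\int_0^1\sigma_{n+1}(x)h(x)\,d?(x).
\end{equation}

For a marked $A$, let $h_A$ be equal to $h$ on the segments of the unmarked children of $A$, and equal to zero elsewhere. The function $h$ is constant on each of these segments. By Lemma 10 all children with large last element are unmarked. Their segments form an interval without fixed points, and $h$ is constant on it. So, apart from finitely many points, $h_A$ is a finite linear combination of $\chi_A$ and the functions $\chi_{(A,a)}$.

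An irrational number which is not fixed has a unique shortest unmarked initial block of partial quotients. Therefore
$$
h=\sum_{A\ \mathrm{marked}}h_A
$$
at all irrational points, and at each of them at most one term is nonzero.

We first estimate the last integral in (\ref{Ln}). By (\ref{shift}), the $d?$-integral of $\sigma_{n+1}$ over $I_{(A,a)}$ vanishes when $S(A)+a\le n$. So the absolute value of that integral is at most
$$
\sum_{A\ \mathrm{marked}}\ \sum_{\substack{a\ge1\\ S(A)+a>n}}\frac1{2^{S(A)+a}}\le\frac1{n^2}\sum_{A\ \mathrm{marked}}\ \sum_{a\ge1}\frac{(S(A)+a)^2}{2^{S(A)+a}}\ll\frac1{n^2},
$$
by Lemma 11.

Next, Lemma 12 gives $NJ_N(h_A)\to\ell(h_A)$ and $NJ_N(h_A)\ll(S(A)+1)/q^2$. By Lemma 11 and dominated convergence,
\begin{equation}\label{lim}
NJ_N(h)\to\sum_{A\ \mathrm{marked}}\ell(h_A).
\end{equation}
The function $h_A$ can jump only at the points $x_A(0)$ and $x_A(1/a)$, whose denominators are $q$ and $aq+q'$. Each jump is at most $2$ in absolute value. So the absolute values of the terms of $\ell(h_A)$ add up to $O(q^{-2})$. Thus the double series in (\ref{lim}) converges absolutely, and we may collect its terms according to the rational point.

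Fix a rational $\xi\in[0,1]$ and a side of $\xi$ which lies in $[0,1]$. There is a sequence $B$ with $x_B(0)=\xi$ whose segment lies on this side. If $B$ is marked, put $A=B$. Otherwise let $A$ be the longest marked initial block of $B$. In both cases, at the irrational points of a small one-sided neighbourhood of $\xi$, we have $h=h_A$ and all the other summands vanish. So the one-sided limits of the functions $h_A$ add up to those of $h$. The limit in (\ref{lim}) is therefore the absolutely convergent sum
$$
\sum_{u/v\in[0,1]}\frac{h(u/v-0)-h(u/v+0)}{2v^2},
$$
where $h$ is extended by zero outside $[0,1]$.

If $\xi=u/v$ is not fixed, then $h$ is constant near $\xi$ and the corresponding term is zero. If $\xi$ is fixed, then (\ref{conj}) and $?(t)\ll t^2$ give $?(x)-\xi=o(x-\xi)$. So $h(x)={\rm sign}\,(x-\xi)$ near $\xi$. Thus an interior rational fixed point contributes $-1/v^2$, and each of the points $0$ and $1$ contributes $-1/2$. Hence $\lambda$ is finite and $NJ_N(h)\to-\lambda$. In view of (\ref{Ln}), Theorem 2 is proved.

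{\bf 11.4.\,\,\, Proof of Theorem 4.}\,\,\,
For an absolutely continuous $f$ we have $E_n(f)=J_{n+1}(f')$ by (\ref{euler}). The functionals $J_N$ on $L^1[0,1]$ have norm $1/2$. By Lemma 7 they tend to zero on the dense subspace $C^2[0,1]$. This proves (i).

The norms of the functionals $J_{n+1}/\psi(n)$ are unbounded. So (ii) follows from the Banach--Steinhaus theorem.

For (iii), let $\mu$ be the distribution of a random number in $[0,1]$ whose binary digits are independent and equal to $1$ with probability $2/3$. Put $f(x)=\mu([0,?(x)])$. The measure $\mu$ has no atoms and is invariant under $y\mapsto\{2y\}$. So (\ref{euler}) gives
$$
E_n(f)=\int_0^1\rho(2^ny)\,d\mu(y)=\frac23-\frac12=\frac16 .
$$
Theorem 4 is proved.

\end{document}
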